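\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\mathcal{T}}

\begin{document}

\title[The non-collapsed Hamilton-Lott conjecture]{A short proof of the non-collapsed Hamilton-Lott conjecture in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deruelle, Schulze and Simon that a complete PIC1 pinched manifold of dimension $n\geq 3$ with positive asymptotic volume ratio is Euclidean. Along a pinched Ricci flow, the energy $\int(|\Ric|\eta^2+A|\nabla\eta|^2)$ of a solution $\eta$ to the heat equation is monotone for large $A$. The gradient of the Green function provides initial data for which this energy is negligible at large scales, and so the blow-down of the flow is flat. The proof uses no metric cones, expanding solitons or Cheeger-Colding theory.
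\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
This paper is about smooth, complete Ricci flows $(M^n,g(t))_{t\in[0,\infty)}$ on connected manifolds of dimension $n\geq3$ which satisfy, for some $D_0>0$ and $\ep\in(0,1)$,
\begin{equation}\label{curv}
|\Rm(g(t))|\leq \frac{D_0}{t}
\end{equation}
and
\begin{equation}\label{pinch}
K(e_1,e_2)+K(e_1,e_3)\geq 2\ep\R\geq0\quad\text{for all orthonormal $e_1,e_2,e_3$.}
\end{equation}
Here $K$ is the sectional curvature and $\R$ the scalar curvature of $g(t)$. Both conditions are unchanged by parabolic rescaling, and in dimension three \eqref{pinch} is Ricci pinching. We write $\AVR(g):=\lim_{r\to\infty}r^{-n}\vol_gB_g(p,r)$ and $\omega_n:=\AVR(\RR^n)$. Our first result says that such a flow is trivial if it has Euclidean volume growth.

\begin{theo}\label{thm-flow}
Let $(M^n,g(t))_{t\in[0,\infty)}$, $n\geq 3$, be a smooth, complete, connected Ricci flow satisfying \eqref{curv} and \eqref{pinch}. If $\AVR(g(0))>0$, then each $(M,g(t))$ is isometric to $\RR^n$.
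\end{theo}

These flows arise from PIC1 pinched metrics. For $n\geq4$, an algebraic curvature tensor $S$ is \emph{weakly PIC1} if
\[
S_{1313}+\lambda^2S_{1414}+S_{2323}+\lambda^2S_{2424}-2\lambda S_{1234}\geq0
\]
for all orthonormal four-frames and all $\lambda\in[0,1]$. For $n=3$ the term means that $S$ has non-negative Ricci curvature. A metric is \emph{PIC1 pinched} if $\Rm-\ep\R\, I$ is weakly PIC1 for some constant $\ep\in(0,\frac1{n(n-1)})$, where $I$ is the curvature tensor of the unit sphere. Tracing gives $\R\geq0$, and then \eqref{pinch} holds: take $\lambda=0$ if $n\geq4$. Theorem \ref{thm-flow} leads to the main theorem of Deruelle, Schulze and Simon \cite[Theorem 1.3]{DSS24}.

\begin{theo}\label{thm-main}
A complete, connected, PIC1 pinched manifold $(M^n,g)$ with $n\geq3$ and $\AVR(g)>0$ is isometric to $\RR^n$.
\end{theo}

No bound on the curvature of $g$ is assumed. The link between the two statements is the existence theorem of Lee and Topping, which is also the starting point of \cite{DSS24}.

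\begin{theo}[{\cite[Theorem 1.2]{LT22a} for $n=3$, \cite[Theorem 1.3]{LT22b} for $n\geq4$}]\label{thm-LT}
Every complete, non-compact, PIC1 pinched manifold $(M^n,g)$, $n\geq3$, is the initial value of a smooth, complete Ricci flow $(g(t))_{t\in[0,\infty)}$ which satisfies \eqref{curv} for some $D_0$ and is PIC1 pinched with a constant independent of $t$.
\end{theo}

The Hamilton-Lott conjecture asserts that complete Ricci pinched three-manifolds are flat or compact. After work of Chen and Zhu \cite{CZ00}, it was settled by Lott \cite{Lot19}, Deruelle-Schulze-Simon \cite{DSS22} and Lee-Topping \cite{LT22a}. The non-collapsed case has since been reproved by inverse mean curvature flow \cite{HK23} and by potential theory \cite{BMOP24,BLOP24}; see also \cite{CXZ26}. These proofs are specific to dimension three.

We know of two proofs of Theorem \ref{thm-main} in all dimensions. Both blow the flow down to one coming out of a metric cone, and both build an approximate soliton potential from the regularization theorem of Cheeger, Jiang and Naber. In \cite{DSS24} the limit flow is shown to be almost self-similar away from the tip. Chan, Lee and Peachey \cite{CLP24} use heat kernel bounds and a local maximum principle to show that it is exactly an expanding soliton. In each case the pinching is then played against the soliton equation. Recently Deruelle, Lee, Schulze, Simon and Topping \cite{DLSST26} proved that all complete PIC1 pinched manifolds are flat or compact. They reduce the problem to Theorem \ref{thm-main}, which they quote, so the proof below can be used in their argument. We do not reprove that reduction.

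Our proof rests on two observations. First, if $\eta$ solves the heat equation along the flow and we disregard spatial infinity, then
\begin{equation}\label{energy}
\int_M\Big(|\Ric|\,\eta^2+\frac{2n}{\ep}|\nabla\eta|^2\Big)\,d\mu_{g(t)}\quad\text{is non-increasing in $t$.}
\end{equation}
Second, write the Green function of $g(1)$ as $b^{2-n}$ and start $\eta$ at $|\nabla b|^2$. On a large ball of radius $L$ this function has average of order one, while Ricci pinching forces its energy to be $o(L^{n-2})$. A weighted form of \eqref{energy} carries both facts to time $L^2$. Thus $L^{-2}g(L^2)$ becomes flat as $L\to\infty$, and the Bishop-Gromov theorem concludes. Apart from Theorem \ref{thm-LT}, only textbook results are needed.

Several ingredients come from earlier work. The identity \eqref{colding} for the Green function is Colding's \cite{Col12}, and potential theory was applied to the three-dimensional problem in \cite{BMOP24}. Inequalities of the form $(\partial_t-\Delta)f\leq\R f$ are central in \cite{BCRW19,CL23,CLP24}; Lemma \ref{lem-ric} is a strict inequality of this kind. The argument closest to ours is the gap theorem of Chan and Lee \cite{CL23}, who use the flow to deduce flatness from an assumed decay of the averages of $\R$. The Green function only controls the averages of $\R\eta^2$, where $\eta$ may vanish, and \eqref{energy} is what makes this weaker information sufficient. The energy resembles Perelman's $\mathcal F$-functional \cite{Per02}. The underlying principle, that an absorption term makes sets of small capacity harmless, is familiar from semilinear heat equations \cite{BP84}.

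\subsection{Outline of paper}
Section \ref{sec-basics} records how distances, volumes and solutions to the heat equation behave along the flow. Section \ref{sec-green} constructs the initial data from the Green function. Section \ref{sec-eq} derives the evolution inequality for $|\Ric|$, and Section \ref{sec-int} the weighted form of \eqref{energy}. Theorems \ref{thm-flow} and \ref{thm-main} are proved in Section \ref{sec-proof}.

This route bypasses the two results on Ricci flows from which Theorem \ref{thm-main} is deduced in \cite{DSS24}. As they hold under weaker curvature conditions, we give shortened proofs of both in Appendix \ref{app}, and remove a hypothesis from the first. Nothing in the body of the paper depends on the appendix.

\section{Basics of pinched Ricci flows}\label{sec-basics}
We write $\Box:=\partial_t-\Delta_{g(t)}$, and $d_t$, $B_t$, $\mu_t$ for the distance, balls and volume measure of $g(t)$. Positive constants $c$ and $C$ may change from line to line. They may depend on the flow and on a base point $p$, but never on $t$ or on the scale $L$.

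Averaging \eqref{pinch} over the pairs in an orthonormal basis of $e_1^\perp$ gives $\Ric\geq(n-1)\ep\R g$. In particular,
\begin{equation}\label{ricpinch}
\Ric\geq\ep\R g\geq0,\qquad |\Ric|\leq\R\leq\sqrt n\,|\Ric|.
\end{equation}
At a point where $\R=0$, the same averaging shows that all the sums in \eqref{pinch} vanish. Hence $2K_{12}=(K_{12}+K_{13})+(K_{12}+K_{23})-(K_{13}+K_{23})=0$, where $K_{ij}:=K(e_i,e_j)$. The only complete flat manifold with Euclidean volume growth is $\RR^n$, so for complete metrics
\begin{equation}\label{flat}
\text{\eqref{pinch}, $\R\equiv0$ and $\AVR>0$ together imply that the manifold is $\RR^n$.}
\end{equation}
Recall also Shi's estimates \cite{Shi89}: \eqref{curv} implies $|\nabla^k\Rm|\leq C_kt^{-1-k/2}$ for all $k$.

\begin{prop}\label{prop-basics}
For a flow as in Theorem \ref{thm-flow} the following hold.
\begin{enumerate}
\item There is $\beta=\beta(n,D_0)$ such that
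\begin{equation}\label{dist}
d_s-\beta\sqrt t\leq d_t\leq d_s\quad\text{for $0\leq s\leq t$.}
\end{equation}
\item $\AVR(g(t))=\AVR(g(0))$ for all $t$.
\item Let $f_1\in C^\infty(M)$ have bounded $g(1)$-covariant derivatives of every order $k\geq1$. Then there is a solution to $\Box f=0$ on $M\times[1,\infty)$ with $f(\cdot,1)=f_1$, whose derivatives of every order $k\geq 1$ are bounded on bounded time intervals, and for which
\[
|\nabla f|\leq C,\qquad|\nabla^2f|\leq C/\sqrt t,\qquad|f-f_1|\leq C\sqrt t,\qquad \sup|f|\leq\sup|f_1|.
\]
Here $C$ also depends on $f_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) is Hamilton's distance estimate, which uses only $\Ric\geq0$ and \eqref{curv}: see \cite[Section 17]{Ham95a} and \cite[Corollary 3.3]{ST22}.

(2) Fix $t$ and let $F:=\int_0^t\R(\cdot,s)\,ds$. Then $d\mu_t=e^{-F}d\mu_0$, and $g(t)\leq e^{-2\ep F}g(0)$ by \eqref{ricpinch}. Along a minimizing unit speed $g(0)$-geodesic $\gamma$, concavity and \eqref{dist} give
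\[
\ep\int_\gamma(1-e^{-F})\leq\int_\gamma(1-e^{-\ep F})\leq \operatorname{length}_{g(0)}\gamma-\operatorname{length}_{g(t)}\gamma\leq\beta\sqrt t.
\]
In $g(0)$-polar coordinates on $B_0(p,r)$ the Jacobian is at most $r^{n-1}$. Therefore
\[
0\leq\mu_0(B_0(p,r))-\mu_t(B_0(p,r))\leq n\omega_n\ep^{-1}\beta\sqrt t\,r^{n-1}.
\]
Since $B_0(p,r)\subset B_t(p,r)\subset B_0(p,r+\beta\sqrt t)$, the claim follows on letting $r\to\infty$.

(3) By Shi's estimates, $f-f_1$ has to solve an inhomogeneous heat equation whose data are bounded, with all derivatives, on bounded time intervals. Linear theory gives a solution with the same property. Along any Ricci flow,
\begin{equation}\label{bochner}
\Box|\nabla f|^2=-2|\nabla^2f|^2,\qquad\Box|\nabla^2f|^2\leq c(n)|\Rm||\nabla^2f|^2,
\end{equation}
the latter because $\nabla^2f$ solves the Lichnerowicz heat equation \cite[Lemma 2.33]{CLN06}. So $(1+c(n)D_0)|\nabla f|^2+t|\nabla^2f|^2$ is a subsolution, and the maximum principle gives the first two bounds. The third follows by integrating $\partial_tf=\Delta f$, and the last is again the maximum principle.
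\end{proof}

\section{Elliptic regularization of the distance}\label{sec-green}
This section concerns a single metric and uses only Ricci pinching.

\begin{prop}\label{prop-green}
Let $(M^n,g)$, $n\geq3$, be complete and connected, with $\Ric\geq\ep\R g\geq0$ and $\AVR(g)>0$, and suppose that each $\nabla^k\Rm$, $k\geq0$, is bounded. Let $d:=d_g(p,\cdot)$. Then there is $\rho_1\in C^\infty(M)$ such that, with $\eta_1:=|\nabla\rho_1|^2$:
\begin{enumerate}
\item $c(1+d)\leq\rho_1\leq C(1+d)$, and $\nabla^k\rho_1$ is bounded for every $k\geq1$;
\item $\int_{\{\rho_1\leq2L\}}\eta_1^2\,d\mu\geq cL^n$ for all $L\geq2$;
\item $\int_M(\R\eta_1^2+|\nabla\eta_1|^2)\,\rho_1^{2-n}\,d\mu<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be the minimal positive Green function, $\Delta G=-\delta_p$. Since $\Ric\geq0$ and $\AVR(g)>0$, it exists and satisfies $cd^{2-n}\leq G\leq Cd^{2-n}$ by \cite[Theorem 5.2]{LY86}, and $|\nabla G|\leq CG/d$ by \cite{CY75}. On $M\setminus\{p\}$ set
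\[
b:=G^{1/(2-n)},\quad Q:=|\nabla b|^2,\qquad\text{so that}\qquad cd\leq b\leq Cd,\quad Q\leq C,\quad b\Delta b=(n-1)Q.
\]
Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define $\rho_1:=\chi(b)+(1-\chi(b))b$. Then $\rho_1=1$ near $p$, while $\rho_1=b$ and $\eta_1=Q$ on $\{b\geq2\}$.

(1) If $d(x)\geq2$, interior estimates for the harmonic function $G-G(x)$ on $B(x,1)$ give $|\nabla^kG|\leq C_kG/d$ at $x$ for $k\geq1$. By the chain rule, $|\nabla^kb|\leq C_k$ there.

(2) The flux $\int_{\{G=\tau\}}|\nabla G|$ equals $1$ for every regular value $\tau$. By the coarea formula,
\[
(n-2)^2\int_{\{L\leq b\leq2L\}}b^{2-2n}Q\,d\mu=\int_{\{L\leq b\leq2L\}}|\nabla G|^2\,d\mu=(1-2^{2-n})L^{2-n}.
\]
So the integral of $Q$ over this set is at least $cL^n$. The set has volume at most $CL^n$, and the Cauchy-Schwarz inequality gives (2).

(3) We first derive Colding's identity. Let $w:=b^2/2$. Then $\Delta w=nQ$, so $H:=\nabla^2w-Qg$ is trace-free. Differentiating $|\nabla w|^2=2wQ$, and commuting derivatives, we find
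\[
H(\nabla w)=w\nabla Q,\qquad\Div H=(n-1)\nabla Q+\Ric(\nabla w).
\]
Since $G$ is harmonic and $\nabla b^{2-2n}=-(n-1)b^{2-2n}\nabla w/w$,
\begin{align*}
G\Delta(GQ)&=\Div(G^2\nabla Q)=2\Div\big(b^{2-2n}H(\nabla w)\big)\\
&=2b^{2-2n}\big(|H|^2+\langle\Div H,\nabla w\rangle-(n-1)\langle\nabla Q,\nabla w\rangle\big).
\end{align*}
That is,
\begin{equation}\label{colding}
\Delta(GQ)=2b^{-n}\big(|H|^2+\Ric(\nabla w,\nabla w)\big).
\end{equation}
Now $b^2|\nabla Q|^2\leq4Q|H|^2$, and $\Ric(\nabla w,\nabla w)\geq\ep b^2\R Q$ by pinching. As $Q$ is bounded,
\[
b^{2-n}(\R Q^2+|\nabla Q|^2)\leq C\Delta(GQ).
\]
Multiply by $\chi(b/L)-\chi(b)\geq0$ and integrate by parts twice. For $L\geq1$ the function $\Delta(\chi(b/L))$ is bounded by $CL^{-2}$ and supported in $\{L\leq b\leq2L\}$, where $GQ\leq CL^{2-n}$. Hence the right-hand side is bounded independently of $L$. Letting $L\to\infty$ proves (3).
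\end{proof}

\section{Equations}\label{sec-eq}
The volume form decays at the rate $\R$. The next lemma shows that $|\Ric|$ grows at a strictly smaller rate.

\begin{lemma}\label{lem-ric}
Along a Ricci flow of dimension $n\geq3$ satisfying \eqref{pinch}, wherever $\Ric\neq0$,
\[
\Box|\Ric|\leq(1-\ep)\R\,|\Ric|.
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis which diagonalizes $\Ric$, with eigenvalues $r_i$. The evolution equation of the Ricci tensor gives
\[
\Box|\Ric|^2=-2|\nabla\Ric|^2+4\sum_{i\neq j}K_{ij}r_ir_j,
\]
where the sum runs over ordered pairs. Put $a_{ij}:=|\Ric|^2-2r_ir_j$. Since $\R=\sum_{i\neq j}K_{ij}$, Kato's inequality yields
\[
|\Ric|\,\Box|\Ric|\leq\R|\Ric|^2-\sum_{i\neq j}K_{ij}a_{ij}.
\]
For distinct $i,j,k$ we have $a_{ik}+a_{jk}-a_{ij}\geq(r_i+r_j-r_k)^2\geq0$. By \eqref{pinch}, the numbers $\tilde K_{ij}:=K_{ij}-\ep\R$ satisfy $\tilde K_{ik}+\tilde K_{jk}\geq0$. Therefore
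\[
2\big(\tilde K_{ij}a_{ij}+\tilde K_{jk}a_{jk}+\tilde K_{ki}a_{ki}\big)=\sum_{\text{cyclic in }i,j,k}(\tilde K_{ik}+\tilde K_{jk})(a_{ik}+a_{jk}-a_{ij})\geq0.
\]
Each pair lies in $n-2\geq1$ triples, so summing over all triples gives
\[
\sum_{i\neq j}K_{ij}a_{ij}\geq\ep\R\sum_{i\neq j}a_{ij}\geq\ep\R|\Ric|^2.
\]
The last step uses $a_{ij}\geq\sum_{k\neq i,j}r_k^2$.
\end{proof}

\section{Integral estimates}\label{sec-int}
Consider a flow as in Theorem \ref{thm-flow} with $\R>0$ for $t>0$, so that $\ell:=|\Ric|$ is smooth. Apply Proposition \ref{prop-green} to $g(1)$. Let $\rho$ and $\eta$ be the solutions to the heat equation on $M\times[1,\infty)$ given by Proposition \ref{prop-basics}, with initial values $\rho_1$ and $\eta_1$. For $L\geq2$ and $t\in[1,L^2]$ define
\[
\phi:=e^{-\rho/L},\qquad E_L(t):=\int_M(\ell\eta^2+A|\nabla\eta|^2)\phi\,d\mu_t,\qquad N_L(t):=\int_M\eta^2\phi\,d\mu_t,
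\]
where $A:=2n/\ep\geq4$. By Propositions \ref{prop-basics} and \ref{prop-green}(1), on $M\times[1,L^2]$ we have
\begin{equation}\label{weight}
|\eta|\leq C,\qquad c\,e^{-Cd_t(p,\cdot)/L}\leq\phi\leq Ce^{-c\,d_t(p,\cdot)/L},
\end{equation}
and
\begin{equation}\label{weight2}
\frac{|(\partial_t+\Delta)\phi|}{\phi}+2\frac{|\nabla\phi|^2}{\phi^2}\leq\frac{2|\Delta\rho|}{L}+\frac{3|\nabla\rho|^2}{L^2}\leq\frac{C}{L\sqrt t}=:a(t).
\end{equation}

\begin{prop}\label{prop-mono}
On $[1,L^2]$ we have $E_L'\leq aE_L$ and $N_L'\geq-aN_L-\sqrt n\,E_L$. Consequently, with constants independent of $L$,
\begin{equation}\label{transport}
E_L(L^2)\leq CE_L(1),\qquad N_L(L^2)\geq cN_L(1)-CL^2E_L(1).
\end{equation}
\end{prop}

\begin{proof}
The functions $\ell$, $|\nabla\ell|$, $\partial_t\ell$ and the derivatives of $\eta$ and $\rho$ are bounded on $M\times[1,L^2]$. The weight $\phi$ decays exponentially and volumes grow polynomially. We may therefore differentiate under the integral sign and integrate by parts. All integrals below are with respect to $\mu_t$.

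Lemma \ref{lem-ric}, $\partial_td\mu_t=-\R\,d\mu_t$ and $\partial_t\eta=\Delta\eta$ give
\begin{align*}
\frac d{dt}\int\ell\eta^2\phi&\leq\int\Big[-\ep\R\ell\eta^2\phi+\ell\,(\partial_t+\Delta)(\eta^2\phi)\Big]\\
&=\int\Big[\big(-\ep\R\ell\eta^2+4\ell\eta\Delta\eta+2\ell|\nabla\eta|^2\big)\phi+4\ell\eta\langle\nabla\eta,\nabla\phi\rangle+\ell\eta^2(\partial_t+\Delta)\phi\Big].
\end{align*}
Since $\ell\leq\R$ and $(\Delta\eta)^2\leq n|\nabla^2\eta|^2$,
\[
4\ell\eta\Delta\eta\leq\ep\R\ell\eta^2+2A|\nabla^2\eta|^2,\qquad4\eta\langle\nabla\eta,\nabla\phi\rangle\leq2|\nabla\eta|^2\phi+2\eta^2\frac{|\nabla\phi|^2}{\phi}.
\]
Together with \eqref{weight2}, this shows
\begin{equation}\label{first}
\frac d{dt}\int\ell\eta^2\phi\leq\int\big(2A|\nabla^2\eta|^2+4\R|\nabla\eta|^2\big)\phi+a\int\ell\eta^2\phi.
\end{equation}
In the same way, \eqref{bochner} gives
\begin{equation}\label{second}
\frac d{dt}\int|\nabla\eta|^2\phi\leq-\int\big(2|\nabla^2\eta|^2+\R|\nabla\eta|^2\big)\phi+a\int|\nabla\eta|^2\phi.
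\end{equation}
Adding $A$ times \eqref{second} to \eqref{first} proves $E_L'\leq aE_L$. Next, $\Box\eta^2=-2|\nabla\eta|^2$ and $\R\leq\sqrt n\,\ell$, so
\[
N_L'=-\int(2|\nabla\eta|^2+\R\eta^2)\phi+\int\eta^2(\partial_t+\Delta)\phi\geq-\sqrt n\,E_L-aN_L.
\]
As $\int_1^{L^2}a\,dt$ is bounded independently of $L$, integrating these two inequalities gives \eqref{transport}.
\end{proof}

\section{Flatness of the blow-down}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Let $V:=\AVR(g(0))$. By Proposition \ref{prop-basics}(2) and the rigidity case of the Bishop-Gromov theorem, it suffices to show $V\geq\omega_n$. If $\R\equiv0$ at $t=0$, this is \eqref{flat}. Otherwise $\R>0$ for $t>0$ by the strong maximum principle, and Section \ref{sec-int} applies.

Proposition \ref{prop-green}(2) gives $N_L(1)\geq cL^n$. Proposition \ref{prop-green}(3) and dominated convergence give
\[
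L^{2-n}E_L(1)\leq A\int_M(\R\eta_1^2+|\nabla\eta_1|^2)\rho_1^{2-n}\cdot\Big(\frac{\rho_1}L\Big)^{n-2}e^{-\rho_1/L}\,d\mu_1\longrightarrow0\quad\text{as $L\to\infty$.}
\]
Let $g_L:=L^{-2}g(L^2)$, and let $\eta_L$ and $\phi_L$ denote $\eta$ and $\phi$ at time $L^2$. After rescaling, \eqref{transport} says that, as $L\to\infty$,
\begin{equation}\label{limit}
\int_M\big(|\Ric(g_L)|_{g_L}\eta_L^2+|\nabla\eta_L|^2_{g_L}\big)\phi_L\,d\mu_{g_L}\to0,\qquad\liminf\int_M\eta_L^2\phi_L\,d\mu_{g_L}>0.
\end{equation}

The curvature of $g_L$ and its derivatives are bounded uniformly in $L$, and every $g_L$-ball of radius $r$ has volume at least $Vr^n$. By \cite{CGT82,Ham95b}, along some sequence $L\to\infty$ the manifolds $(M,g_L,p)$ converge smoothly to a complete, connected limit $(M_\infty,g_\infty,p_\infty)$. The limit satisfies \eqref{pinch} and $\AVR(g_\infty)\geq V$.

By \eqref{weight}, the $\eta_L$ are uniformly bounded, and the $\phi_L$ are uniformly positive on $g_L$-balls of fixed radius about $p$. So $\nabla\eta_L\to0$ in $L^2_{loc}$, and a subsequence of the $\eta_L$ converges in $L^2_{loc}$ to a constant $\eta_\infty$. By \eqref{weight} and volume comparison, the part of the second integral in \eqref{limit} outside $B_{g_L}(p,r)$ is at most $C\int_r^\infty e^{-c\sigma}\sigma^{n-1}d\sigma$. Hence $\eta_\infty\neq0$. The first part of \eqref{limit} now gives $\Ric(g_\infty)=0$, and so $(M_\infty,g_\infty)$ is $\RR^n$ by \eqref{flat}.

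Finally, $\mu_{L^2}\leq\mu_0$ and \eqref{dist} imply, for every $r>0$,
\[
\omega_nr^n=\lim L^{-n}\mu_{L^2}\big(B_{L^2}(p,rL)\big)\leq\lim L^{-n}\mu_0\big(B_0(p,(r+\beta)L)\big)=V(r+\beta)^n.
\]
Letting $r\to\infty$ gives $V\geq\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
As $\AVR(g)>0$, the manifold is non-compact. The flow given by Theorem \ref{thm-LT} satisfies \eqref{curv} and \eqref{pinch}, so Theorem \ref{thm-flow} applies.
\end{proof}

\appendix
\section{Ricci flows coming out of metric cones}\label{app}
Let $(M^n,g(t))_{t\in(0,T)}$ be a smooth, complete, connected Ricci flow with $\Ric\geq0$ and \eqref{curv}. By \eqref{dist}, the distances $d_t$ increase uniformly, as $t\searrow0$, to a metric $d_0$. Hence $d_0$ is proper and induces the topology of $M$. We prove the following forms of \cite[Theorems 1.1 and 1.2]{DSS24}.

\begin{theo}\label{thm-cone}
Let $T<\infty$. Suppose that $(M,d_0)$ is a metric cone with tip $o$, and that $\RR^n$ is a tangent cone at every other point. Let $r:=d_0(o,\cdot)$. Then there is a smooth function $u$ on $\{r<6\}\times(0,T)$ with $\Box u=-n/2$ and $|u-r^2/4|\leq C\sqrt t$. Moreover, with $\Ob:=\nabla^2u-t\Ric-g/2$, for each compact $Z\subset\{0<r<6\}$ and each $k\geq0$ there is $C$ such that on $Z\times(0,T)$
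\[
|\nabla^k\Ob|\leq Ce^{-1/(Ct)},\qquad\big||\nabla u|^2-u\big|\leq Ct.
\]
\end{theo}

\begin{theo}\label{thm-dyn}
Let $T=\infty$ and $n\geq3$. Suppose that $\Ric\geq\ep\R g$ and $|\Rm|\leq D_1\R$ for positive constants $\ep$ and $D_1$, and that $\AVR(g(t_*))>0$ for some $t_*$. Then each $(M,g(t))$ is isometric to $\RR^n$.
\end{theo}

The first result of \cite{DSS24} assumes in addition that $|\Rm|\leq D_1\R$ or that the cone is smooth away from $o$. The factor $C$ in front of our exponential can be absorbed for small $t$, which is the range treated in \cite[Theorem 8.6]{DSS24}.

The strategy in this appendix, the tensor $\Ob$, and the function $v$ with its identities are due to \cite{DSS24}. The simplification is that a classical estimate of Cheeger and Colding comes with a power rate (Lemma \ref{lem-poisson}), which beats the growth allowed by the curvature. High powers of a cut-off function are used in the spirit of \cite{LTam22}.

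We use three facts about complete $n$-manifolds with $\Ric\geq0$.
\begin{itemize}
\item[(a)] Under pointed Gromov-Hausdorff convergence, volumes of balls converge to the $\mathcal H^n$-measure of the limit balls, which is zero in the collapsed case \cite[Theorems 3.1 and 5.9]{CC97}.
\item[(b)] If $\AVR>0$, every asymptotic cone is a metric cone \cite[Theorem 7.6]{CC96}.
\item[(c)] Between two concentric balls there is a cut-off function whose Laplacian is bounded in terms of $n$ and the radii \cite[Theorem 6.33]{CC96}.
\end{itemize}

Assume the hypotheses of Theorem \ref{thm-cone}, and let $V:=\mathcal H^n(\{r<1\})$. The cone is the limit of $(M,d_s,o)$ as $s\to0$, and also of $(M,\lambda d_t,o)$ as $\lambda\to0$. Using (a), the Bishop-Gromov theorem, \eqref{dist} and $\mu_t\leq\mu_s$ for $s\leq t$, we get
\begin{equation}\label{vol}
V\sigma^n\leq\mu_t(B_t(o,\sigma))\leq V(\sigma+\beta\sqrt t)^n\quad\text{for all $\sigma>0$.}
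\end{equation}
In particular $V>0$, and the metrics $g(t)/t$ have uniformly bounded geometry.

\begin{lemma}[{cf.~\cite[Lemma A.2]{DSS22}}]\label{lem-small}
As $t\to0$, $t|\Rm|\to0$ locally uniformly on $M\setminus\{o\}$.
\end{lemma}

\begin{proof}
Let $x_i\to x\neq o$ and $t_i\to0$. Choose $\sigma_i\to0$ with $(M,d_0/\sigma_i,x)\to\RR^n$. After passing to a subsequence of $(x_i,t_i)$, we have $\sqrt{t_i}+d_0(x_i,x)=o(\sigma_i)$, and so $(M,d_{t_i}/\sigma_i,x_i)\to\RR^n$. By (a) and the Bishop-Gromov theorem, every smooth limit of $(M,g(t_i)/t_i,x_i)$ has $\AVR=\omega_n$ and is flat.
\end{proof}

\begin{lemma}\label{lem-poisson}
For small $s>0$ there is a smooth function $w_s$ on $B_s(o,8)$ such that, with respect to $g(s)$ and with $C$ independent of $s$,
\[
\Delta w_s=n,\qquad|w_s|+|\nabla w_s|\leq C,\qquad\int_{B_s(o,8)}|\nabla^2w_s-g|^2\,d\mu_s\leq Cs^{1/4}.
\]
Moreover $\sup|w_s-r^2/2|\to0$ as $s\to0$.
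\end{lemma}

\begin{proof}
Let $d:=d_s(o,\cdot)$, $\mathcal V(\sigma):=\mu_s(\{d<\sigma\})$ and $B:=\{d<10\}$. By Laplacian comparison, $\nu:=n-\Delta(d^2/2)$ is a non-negative measure. Integration by parts and \eqref{vol} give
\[
\nu(B)\leq\int\frac{(11^2-d^2)_+}2\,d\nu=(n+2)\int_0^{11}\sigma\mathcal V(\sigma)\,d\sigma-11^2\,\mathcal V(11)\leq C\sqrt s.
\]
Let $z\in H^1_0(B)$ solve $\Delta z=-n$. Put $w=w_s:=50-z$ and $h:=d^2/2-w\in H_0^1(B)$. Since $\Delta h=-\nu$, we have $0\leq h\leq z$. Also $z\leq C$, because $z+Cd_s(y,\cdot)^{-n}$ is subharmonic on $B$ when $d(y)=11$ and $C$ is large. Hence
\[
\int_B|\nabla h|^2\,d\mu_s=\int_Bh\,d\nu\leq C\sqrt s,\qquad n\int_Bh\,d\mu_s=\int_Bz\,d\nu\leq C\sqrt s.
\]
The gradient estimate \cite{CY75}, applied to the harmonic function $w(x)-n\tau^2/2$ on $B\times\RR$, bounds $|\nabla w|$ on $\{d<9\}$. With the lower volume bound, it follows that $h\to0$ uniformly on $\{d<8\}$. Finally, Bochner's formula reads
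\[
|\nabla^2w-g|^2+\Ric(\nabla w,\nabla w)=\Delta\big(\tfrac12|\nabla w|^2-w\big)=\Delta\big(h-d\langle\nabla d,\nabla h\rangle+\tfrac12|\nabla h|^2\big).
\]
The last bracket has $L^1(B)$-norm at most $Cs^{1/4}$. Now integrate against a cut-off function from (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
\emph{Construction.} Let $u_s$ be the bounded solution to $\Box u_s=-n/2$ on $M\times[s,T)$ with initial value $\chi(d_s(o,\cdot)-6)\,w_s/2$, where $\chi$ is as in Section \ref{sec-green}. By \eqref{bochner}, $|\nabla u_s|\leq C$. Local estimates at scale $\sqrt t$ then give
\begin{equation}\label{interior}
|\nabla^ku_s|\leq C_kt^{(1-k)/2}\quad\text{on $\{r<6\}\times[s,T)$, for $k\geq1$.}
\end{equation}
Here we use elliptic estimates for $w_s$, parabolic estimates up to the initial time for $t\leq2s$, and interior parabolic estimates for $t\geq2s$. In particular $|\partial_tu_s|\leq C/\sqrt t$. So along a sequence $s\to0$ the $u_s$ converge locally smoothly to a solution $u$ with $|u-r^2/4|\leq C\sqrt t$.

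\emph{Decay of $\Ob$.} Put $\Ob_s:=\nabla^2u_s-(t-s)\Ric-g/2$ and $\Ob_0:=\Ob$. Both $\nabla^2u_s$ and $(t-s)\Ric+g/2$ solve the Lichnerowicz heat equation. Together with \eqref{interior}, this gives
\[
\Box|\Ob_s|^2\leq-2|\nabla\Ob_s|^2+c(n)|\Rm||\Ob_s|^2,\qquad|\nabla^k\Ob_s|\leq C_kt^{-(k+1)/2}.
\]
Choose an open set $U$ with $Z\subset U\Subset\{0<r<6\}$, and let $\theta:=1/16$. By Lemma \ref{lem-small} there is $t_0\leq1$ with $c(n)|\Rm|\leq\theta/t$ on $U\times(0,t_0]$. Let $\delta:=d_{t_0}(Z,M\setminus U)$ and $\psi:=\min\{1,d_t(\cdot,M\setminus U)/\delta\}$. For $t\leq t_0$ we have $\psi=1$ on $Z$, $\partial_t\psi\leq0$ and $|\nabla\psi|\leq1/\delta$.

For real $m\geq1$ set $J(t):=\int|\Ob_s|^2\psi^{2m}d\mu_t$, and let $\Lambda:=2/\delta^2$. Integration by parts gives, for any $\kappa>0$,
\begin{equation}\label{J}
J'\leq\frac\theta tJ+\Lambda m^2\int_U|\Ob_s|^2\psi^{2m-2}\,d\mu_t\leq\frac{\theta+\kappa}tJ+\frac\kappa t\Big(\frac{\Lambda m^2t}\kappa\Big)^m\int_U|\Ob_s|^2\,d\mu_t.
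\end{equation}
The second step is the inequality $y\psi^{2m-2}\leq\psi^{2m}+y^m$ with $y=\Lambda m^2t/\kappa$.

First take $s>0$, $\kappa=\theta$ and $m\geq2$. Since $J(s)\leq Cs^{1/4}$ and $|\Ob_s|^2\leq C/t$, we get
\[
J(t)\leq C(t/s)^{1/8}s^{1/4}+C_mt^{m-1}.
\]
Letting $s\to0$ shows that $\int_Z|\Ob|^2d\mu_t$ vanishes to infinite order at $t=0$. As $Z$ is arbitrary, the same holds for $\overline U$. We may therefore integrate \eqref{J} from time $0$, with $s=0$ and $\kappa=m/2$. This gives $J(t)\leq C(2\Lambda mt)^m$, with $C$ independent of $m$. For a given small $t$, the choice $m=1/(2e\Lambda t)$ yields
\[
\int_Z|\Ob|^2\,d\mu_t\leq Ce^{-1/(2e\Lambda t)}.
\]
Apply this to a slightly larger compact set, and interpolate with the bounds on the derivatives of $\Ob$ on balls of radius $\sqrt t$. This proves the estimate for $\nabla^k\Ob$ when $t$ is small. For $t$ bounded away from $0$, both claimed estimates follow from \eqref{interior}.

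\emph{Gradient bound.} The contracted Bianchi identity and $\Div\nabla^2u=\nabla\Delta u+\Ric(\nabla u)$ give
\begin{equation}\label{bianchi}
\Div\Ob-\nabla\tr\Ob=\Ric(\nabla u)+\tfrac t2\nabla\R.
\end{equation}
Let $v:=|\nabla u|^2-u+t^2\R+2t\tr\Ob$. Then
\[
\nabla v=2\Ob(\nabla u)+2t\Div\Ob,\qquad\Box v=-2|\Ob|^2.
\]
The first identity follows from \eqref{bianchi}. The second follows by expanding both sides, using \eqref{bochner}, $\Box\Delta u=2\langle\Ric,\nabla^2u\rangle$ and $\Box\R=2|\Ric|^2$. So $\partial_tv=\Delta v-2|\Ob|^2$ is bounded on $Z\times(0,T)$.

The Hessian $\nabla^2u$ is bounded near $Z$. Hence for $x\in Z$ and small $\sigma$, uniformly in small $t$,
\[
\sup_{B_t(x,\sigma)}u(\cdot,t)-u(x,t)=\sigma|\nabla u|(x,t)+O(\sigma^2).
\]
As $t\to0$, the left side tends to $\sigma r(x)/2+\sigma^2/4$. Thus $|\nabla u|\to r/2$ and $v\to0$ on $Z$. It follows that $|v|\leq Ct$, which is the claim because $t^2\R\leq Ct$.
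\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dyn}]
By \eqref{dist} and (a), $V:=\AVR(g(t))$ does not depend on $t$, and it suffices to show $V=\omega_n$. By (b), there are $\lambda_i\to0$ such that $(M,\lambda_id_{t_*},p)$ converges to a metric cone whose unit ball has measure $V$. By \cite{CGT82,Ham95b}, the flows $\lambda_i^2g(t/\lambda_i^2)$ subconverge to a flow satisfying the same curvature conditions. By \eqref{dist}, the limit comes out of that cone. So we may assume that $(M,d_0,o)$ is a cone.

We claim that $\RR^n$ is a tangent cone at each $x\neq o$. (In \cite{DSS22} the corresponding step uses a splitting theorem of Hochard.) Let $t=j^{-4}$, and cut the part $\{1\leq r\leq2\}$ of the ray through $x$ into $j$ equal segments. By \eqref{dist} and the triangle inequality, the values of $d_0-d_t$ at their pairs of endpoints sum to at most $\beta\sqrt t$. Choose a segment for which this value is at most $\beta\sqrt t/j$, and call its midpoint $x_j$. In $(M,g(t)/t,x_j)$, the segment is a $1$-Lipschitz curve on $[-j/2,j/2]$ whose endpoints are at distance at least $j-\beta/j$. A smooth limit as $j\to\infty$ therefore contains a line, and splits by the Cheeger-Gromoll theorem. Pinching forces $\R=0$ on the limit, which is then flat and equal to $\RR^n$. Hence $(M,d_0/\sigma_j,x_j)\to\RR^n$ if $\sigma_j/\sqrt t\to\infty$ slowly enough. Dilating $x_j$ to $x$ proves the claim.

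Theorem \ref{thm-cone} now applies on $(0,1)$. For small $t$ we have $|\nabla u|\geq1/4$ on $\{1\leq r\leq4\}$. Along the unit speed gradient lines of $u(\cdot,t)$ in this set, \eqref{bianchi} and pinching give
\[
t\R'+\tfrac\ep2\R\leq Ce^{-1/(Ct)}.
\]
Every point of $\Omega:=\{2<r<3\}$ is the end of such a line of length $1/2$, and $\R\leq C/t$ at its start. So $|\Rm|\leq D_1\R\leq Ce^{-1/(Ct)}$ on $\Omega$. By interpolation with Shi's estimates, the derivatives of $\Rm$ decay likewise on compact subsets. Thus $g(t)$ converges smoothly on $\Omega$ to a flat metric $g_0$, which induces $d_0$ locally.

Along unit speed geodesics of a metric cone, $(r^2/2)''=1$. So $r$ is smooth on $\Omega$, with $|\nabla r|=1$ and $\nabla^2(r^2/2)=g_0$. It follows that $g_0=dr^2+r^2g_X$, where the link $X$ is a closed manifold of constant curvature $1$. For small $\delta$, the inclusion of $\{0<r<\delta\}$ in $M\setminus\{o\}\simeq X$ is a homotopy equivalence. It factors through a punctured coordinate ball about $o$, which is simply connected as $n\geq3$. Hence $X$ is connected and simply connected, so it is the unit sphere, and $V=\omega_n$.
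\end{proof}

\end{document}
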